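\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Fop}{\mathcal F_{\text{op}}}

\begin{document}

\title{A short proof of the optimality of the Wigner-Yanase skew information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Audenaert, Cai and Hansen that
the weight functions of the Wigner-Yanase-Dyson skew informations
decrease in the parameter $p\in(0,1/2]$. The proof needs no estimate
beyond the fact that an integral of the hyperbolic cosine stays in the
first quadrant. The same integral, combined with L\"owner's theorem,
shows directly that the Wigner-Yanase information is the largest member
of the family in the lattice order on metric adjusted skew informations.
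\end{abstract}

\section{Introduction}

The Wigner-Yanase-Dyson skew informations \cite{WY},
\[
I_\rho(p,A)=-\frac12\Tr\,[\rho^p,A][\rho^{1-p},A]\qquad 0<p<1,
\]
measure how far a state $\rho$ is from commuting with an observable $A$.
They belong to Hansen's class of metric adjusted skew informations
\cite{Hansen-MASI}. Audenaert, Cai and Hansen \cite{ACH} equipped this
class with a lattice order $\preceq$, stronger than the pointwise order,
and proved that the family above increases in this order until $p$
reaches the Wigner-Yanase value $1/2$. Their theorem
\cite[Theorem 2.8]{ACH} asserts that an explicit weight function
$h_p(\lambda)$ decreases in $p\in(0,1/2]$. The later account
\cite{GGH} refers to the original proof, and we know of no other.

The proof in \cite{ACH} reduces the theorem to concavity of
$s\mapsto\arg(1-z^s)$ for $z$ in the upper half of the unit disc. Nearly
all of its length goes into the sign of the second derivative. That sign
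is expressed through a sum of arctangents, which is differentiated in the
polar angle, bounded by a Taylor estimate for the cosine, and finally
controlled by two auxiliary functions, each differentiated twice or more.

We keep the idea of proving convexity in the exponent, which is due to
these authors, and replace the entire calculation by the two formulas
\[
S(s)=\frac{\sinh su}{u}=\int_0^s\cosh ru\,dr,
\qquad (\log S)''=-\frac{1}{S^2}\,.
\]
For the relevant complex $u$, the first puts $S$ in the first quadrant,
and the second then says that $\arg S$ is convex. This proves the
monotonicity of the weights, in strict form, in
Theorem~\ref{theorem: weights}. In Theorem~\ref{theorem: order} we obtain
the order relation itself from the same lemma, without the exponential
representation of operator monotone functions through which it is derived
in \cite{ACH}. Apart from calculus we use only L\"owner's theorem, and
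only for this second statement.

Locating a function in a sector by writing it as an integral is a known
device. Ando used it to show that $(t^q-1)/(t^p-1)$ is operator monotone
for $0<p\le q\le1$, see \cite[Theorem 1]{Hansen-OM}. Nagisa and Wada
\cite{NW} treat products of such quotients by bounding the argument of
each factor, but their sufficient condition \cite[Theorem 1.1]{NW} is not
met by the function (\ref{phi}) below when $p<q$. The passage to
hyperbolic functions is also standard. It is used, for instance, by Hiai,
Kosaki, Petz and Ruskai \cite{HKPR}, who compare the same family in a
different order, defined by positive definiteness.

\subsection{Notation and definitions}

Let $\Fop$ be the set of operator monotone functions
$f\colon(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(t)=tf(1/t)$.
Following \cite[Definition 2.3]{ACH}, we write $f\preceq g$ for
$f,g\in\Fop$ when
\[
t\mapsto\frac{t+1}{2}\,\frac{f(t)}{g(t)}
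\]
again lies in $\Fop$. Metric adjusted skew informations are indexed by
the functions $f\in\Fop$ with $f(0+)>0$, and are ordered as these
functions are. The information $I_\rho(p,A)$ corresponds to the function
of Petz and Hasegawa \cite{PH},
\[
f_p(t)=p(1-p)\,\frac{(t-1)^2}{(t^p-1)(t^{1-p}-1)},\qquad f_p(1)=1.
\]
Its weight function is
\begin{equation}\label{weight}
h_p(\lambda)=\frac1\pi\arctan
\frac{(\lambda^p+\lambda^{1-p})\sin p\pi}
{1-\lambda-(\lambda^p-\lambda^{1-p})\cos p\pi}\qquad 0<\lambda<1,
\end{equation}
see \cite[Theorem 2.7]{Hansen-MASI}. For our purposes (\ref{weight}) may
be taken as the definition. The denominator is positive because
$\lambda^p$ and $\lambda^{1-p}$ both lie in $(\lambda,1)$. Throughout,
logarithms, powers and arguments are principal.

\section{Inequalities for the Wigner-Yanase-Dyson family}

For $a>0$ and $0<b<\pi/2$, the number
$\cosh(a+ib)=\cosh a\cos b+i\sinh a\sin b$ lies in the open first
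quadrant and has slope $\tanh a\tan b<\tan b$. Thus
\begin{equation}\label{sector}
0<\arg\cosh(a+ib)<b.
\end{equation}

\begin{lemma}\label{lemma}
Let $u=x+iy$ with $x>0$ and $0<y\le\pi/2$, and put
\[
S(s)=\frac{\sinh su}{u},\qquad
\Theta(p)=\arg S(p)+\arg S(1-p)\qquad 0<s,p<1.
\]
Then $0<\Theta<y$, and $\Theta$ is strictly convex on $(0,1)$ and
strictly decreasing on $(0,1/2]$.
\end{lemma}

\begin{proof}
We have $S(s)=\int_0^s\cosh ru\,dr$. By (\ref{sector}) the integrand lies
in the convex sector $0<\arg w<sy$ for $0<r\le s$, and hence so does
$S(s)$. This gives $0<\Theta<y$. It also shows that $\theta=\arg S$ takes
values in $(0,\pi/2)$, so that
\[
\theta''=\Im\,(\log S)''=\Im\,\frac{-u^2}{\sinh^2 su}
=-\Im\,\frac1{S^2}=\frac{\sin2\theta}{|S|^2}>0.
\]
Therefore $\Theta(p)=\theta(p)+\theta(1-p)$ is strictly convex. Being
symmetric about $1/2$, it is strictly decreasing on $(0,1/2]$.
\end{proof}

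\subsection{Monotonicity of the weight functions}

\begin{theorem}\label{theorem: weights}
For every $\lambda\in(0,1)$, the function $p\mapsto h_p(\lambda)$ is
strictly decreasing on $(0,1/2]$ and strictly convex on $(0,1)$.
\end{theorem}

\begin{proof}
Take $u=(-\log\lambda+i\pi)/2$ in the lemma, so that
\[
1-\lambda^se^{-is\pi}=1-e^{-2su}=2ue^{-su}S(s).
\]
Multiplying the cases $s=p$ and $s=1-p$ gives
\begin{multline*}
1-\lambda-(\lambda^p-\lambda^{1-p})\cos p\pi
+i(\lambda^p+\lambda^{1-p})\sin p\pi\\
=4u^2e^{-u}S(p)S(1-p).
\end{multline*}
By (\ref{weight}) the left side has argument $\pi h_p(\lambda)$. Hence
\[
\pi h_p(\lambda)=\Theta(p)+2\arg u-\frac\pi2\,,
\]
where no multiple of $2\pi$ occurs since both sides lie in $(-\pi,\pi)$.
As $u$ does not depend on $p$, the lemma gives the assertion.
\end{proof}

This completes the proof of \cite[Theorem 2.8]{ACH}.

\subsection{Maximality of the Wigner-Yanase information}

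We turn to the formulation in terms of $\preceq$. By L\"owner's theorem
\cite[Theorem V.4.7]{Bhatia}, a real function on $(0,\infty)$ is operator
monotone if it extends analytically to $\mathbf C\setminus(-\infty,0]$
and the extension has non-negative imaginary part in the upper
half-plane.

\begin{theorem}\label{theorem: order}
If $0<p\le q\le1/2$, then the function
\begin{equation}\label{phi}
\varphi(t)=\frac{t+1}{2}\,\frac{f_p(t)}{f_q(t)}\qquad t>0
\end{equation}
belongs to $\Fop$. In other words, $f_p\preceq f_q$.
\end{theorem}

\begin{proof}
The formulas for $f_p$ and $f_q$ define analytic functions without zeros
on $\mathbf C\setminus(-\infty,0]$, the singularity at $1$ being
removable. So $\varphi$ is analytic there, with $\varphi(1)=1$ and
$\varphi(z)=z\varphi(1/z)$. Let $\Im z>0$, and write
$u=\frac12\log z=x+iy$, so that $\arg z=2y<\pi$.

If $|z|>1$, then $x>0$ and the lemma applies. From
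$z^s-1=2ue^{su}S(s)$ and $(z+1)/2=e^u\cosh u$ we obtain
\[
\varphi(z)=\frac{p(1-p)}{q(1-q)}\;e^u\cosh u\;
\frac{S(q)S(1-q)}{S(p)S(1-p)}\,.
\]
Now $0<\arg\cosh u<y$ by (\ref{sector}), while
$0\le\Theta(p)-\Theta(q)<y$ by the lemma. Consequently
\[
\arg\varphi(z)=y+\arg\cosh u-\bigl(\Theta(p)-\Theta(q)\bigr)\in(0,2y).
\]

If $|z|<1$, then $1/\bar z$ has modulus greater than one and the same
argument $2y$. Since $\varphi(z)=z\,\overline{\varphi(1/\bar z)}$, we
again have $\arg\varphi(z)\in(0,2y)$. By continuity $\Im\varphi\ge0$ in
the whole upper half-plane, and L\"owner's theorem applies.
\end{proof}

The known fact \cite{PH} that $f_p$ itself lies in $\Fop$ was not used,
and it follows from the same proof. Take $q=1/2$ and replace the factor
$(z+1)/2=e^u\cosh u$ in $\varphi$ by $f_{1/2}(z)=e^u\cosh^2(u/2)$. The
resulting function is $f_p$, and the required bound
$0<\arg\cosh^2(u/2)<y$ is again (\ref{sector}).

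Finally, $f_p=f_{1-p}$, so Theorem~\ref{theorem: order} also gives
$f_q\preceq f_p$ for $1/2\le p\le q<1$. In particular
$f_p\preceq f_{1/2}$ for all $p\in(0,1)$: the Wigner-Yanase information
dominates every Wigner-Yanase-Dyson information in the order $\preceq$.

\end{document}
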